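# The distributionally robust newsvendor with any number of moments: exact solution and Pareto tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Dhara and Natarajan proved that a newsvendor who knows the mean and the $\alpha$th moment of demand orders as if demand followed a regularly varying law $F^*$ of index $\alpha$. We determine $F^*$ when the mean and any finite list of higher real moments are known. With $n$ moments, it has an atom at zero and an analytic density on exactly $n-1$ separated intervals. Its tail is a Pareto tail times a convergent series, with explicit first two terms. For exponential demand we find the sharp number of moments needed to recover the true order asymptotically. We also extend the leading tail asymptotics to generalized moments and to several items.

## 1. Previous results

Let $\mathcal F$ be a set of demand laws on $[0,\infty)$, let $\eta\in(0,1)$ be the critical ratio, and write $\varepsilon=1-\eta$. The robust newsvendor problem is

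$$C_\eta=\min_{q\ge0}\{\varepsilon q+\Pi(q)\},\qquad \Pi(q)=\sup_{F\in\mathcal F}\mathbb E_F(X-q)_+ .$$

For the sets considered here, $\Pi$ is convex and decreases to zero. Thus $F^*=1+\Pi'_+$ is a distribution function, and its $\eta$-quantiles are the optimal orders [14].

Scarf [13] solved the case of known mean and variance. For known mean and $\alpha$th moment, Das, Dhara and Natarajan [4, Theorem 4.3] proved that:

- $\Pi$ is regularly varying with index $1-\alpha$;
- $1-F^*$ is regularly varying with index $-\alpha$;
- $F^*$ has infinite $\alpha$th moment.

Their bounds also identify the leading constant. They remark that with more moments an explicit representation of $F^*$ "does not appear to be straightforward". They ask for a description of $F^*$ beyond its tail, and for extensions to other ambiguity sets and to several items.

The strongest related results I know are the following.

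- **The mean and one other constraint.** Guo, He, Jiang and Wang [6] compute $\Pi$ in the model of [4] from one scalar equation. Related two-constraint problems are solved in [3, 5, 10].
- **At most four integer moments.** Jansen, Haezendonck and Goovaerts [8] and Hürlimann [7] give case-by-case formulas.
- **Any number of integer moments.** Each value $\Pi(q)$ can be computed numerically by semidefinite programming [1].
- **Wasserstein balls.** Mao, Wang and Wu [12] find $F^*$ for this different type of ambiguity set.

Theorems 1 and 2 below hold for every number of moments and for real exponents. They contain the theorem of [4] and sharpen it even for two moments. To my knowledge, Theorems 1–4 are new outside the special cases above. Canonical representations and the facts in Section 3 belong to the classical Chebyshev–Markov–Stieltjes theory [9, 11].

## 2. Results

Fix $n\ge2$ and real exponents $0=a_0<1=a_1<\dots<a_n=\alpha$. Put $m_0=1$ and

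$$\mathcal F=\Big\{F:\int_{[0,\infty)} x^{a_i}\,dF=m_i,\ \ 0\le i\le n\Big\}.$$

We assume only that $\mathcal F$ contains more than one law.

A **representation** is a law $G$ on $[0,\infty)$ that has the prescribed moments for $i<n$ and has nonnegative **defect**

$$\delta(G)=m_n-\int x^\alpha dG .$$

The defect records moment that has escaped to infinity. The **nodes** of $G$ are its support points, together with $\infty$ if $\delta(G)>0$. The weight of the node $\infty$ is $\delta(G)$.

The **index** of $G$ counts each node in $(0,\infty)$ twice, and each of the nodes $0,\infty$ once. A representation is **canonical** if its index is at most $n+2$, and **principal** if its index is $n+1$. There are exactly two principal representations, and exactly one has positive defect (Section 3).

The **levels** of a canonical representation are the values in $(0,1)$ of its distribution function. A level $\eta$ splits the nodes into **lower** nodes, which are the smallest atoms and have total mass $\eta$, and the remaining **upper** nodes.

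Let $U=\operatorname{span}\{x^{a_i}:0\le i\le n\}$. For $P\in U$, write $P(\infty)$ for the coefficient of $x^\alpha$. We say that $P$ **vanishes fully** at a node $x$ if $P(x)=0$ and, when $0<x<\infty$, also $P'(x)=0$.

**Theorem 1 (exact solution).** *The two principal representations together have $n-1$ distinct levels $\eta_1<\dots<\eta_{n-1}$. Put $\eta_n=1$.*

*(a) For each $\eta\in(\eta_1,1)$, exactly one canonical representation $G_\eta$ has level $\eta$. The cost $C_\eta$ equals $\sum xG_\eta(\{x\})$, summed over its finite upper nodes. If $\eta\notin\{\eta_i\}$, the optimal order is unique. It is given by the unique solution $(P,q)\in U\times\mathbb R$ of the square linear system*

$$P\text{ vanishes fully at the lower nodes},\qquad P-x+q\text{ vanishes fully at the upper nodes}.\tag{1}$$

*(b) There are numbers $0<l_1<r_1<l_2<\dots<l_{n-1}<r_{n-1}=\infty$ such that $F^*$ consists of an atom of mass $\eta_1$ at zero and a strictly positive real-analytic density on each band $(l_i,r_i)$. The $i$th band has mass $\eta_{i+1}-\eta_i$.*

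*(c) For $\eta\in(\eta_i,\eta_{i+1})$, the defect of $G_\eta$ is positive exactly when $n-i$ is even. On those bands, deleting the highest moment constraint does not change $\Pi$. On the last band, $G_\eta$ has no defect and has a single upper node $v$.*

In particular, the robust order jumps exactly $n-1$ times as the service level increases.

Let $G^\infty$ be the principal representation with positive defect, and put $\Delta=\delta(G^\infty)$. Let

$$R(x)=x^\alpha-\sum_{i<n}b_ix^{a_i}$$

vanish fully at its finite nodes. We shall see that $b_{n-1}>0$, and that $m_n-\Delta$ is the least $\alpha$th moment compatible with the lower moments.

**Theorem 2 (the tail).**

*(a) On the last band, $v$ increases analytically with $\eta$ and ranges over an interval $(v_0,\infty)$. Define $K(v)=1/\varepsilon$. Then*

$$q=v-\frac{K(v)}{K'(v)},\qquad 1-F^*(q)=\frac1{K(v)},\qquad \Pi(q)=\frac1{K'(v)} .\tag{2}$$

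*If $a_i=i$ for all $i$, write $n=2k+\nu$ with $\nu\in\{0,1\}$. Then $K$ is the polynomial*

$$K(v)=v^\nu\,(1,v,\dots,v^k)\,H^{-1}(1,v,\dots,v^k)^{\mathsf T},\qquad H=(m_{i+j+\nu})_{i,j=0}^k,\tag{3}$$

*and $v$ is the largest real root of $K(v)=1/\varepsilon$.*

*(b) For arbitrary exponents, there is a function $\Phi$, real-analytic near $0\in\mathbb R^n$, with $\Phi(z)=1+\sum_{i<n}b_iz_i+O(|z|^2)$, such that for all large $q$,*

$$\Pi(q)=\frac\Delta\alpha\,y^{1-\alpha}\,\Phi\big(y^{a_0-\alpha},\dots,y^{a_{n-1}-\alpha}\big),\qquad y=\frac{\alpha q}{\alpha-1}.\tag{4}$$

*Put $\gamma=\alpha-a_{n-1}$ and $B=b_{n-1}(\alpha-1+\gamma)/(\alpha-1)>0$. Then, as $q\to\infty$ and $\varepsilon\to0$ respectively,*

$$1-F^*(q)=\Delta y^{-\alpha}\big[1+(B+o(1))y^{-\gamma}\big],\tag{5}$$

$$q_\eta=\frac{\alpha-1}{\alpha}\Big(\frac\Delta\varepsilon\Big)^{1/\alpha}\Big[1+\Big(\frac B\alpha+o(1)\Big)\Big(\frac\varepsilon\Delta\Big)^{\gamma/\alpha}\Big].\tag{6}$$

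For $n=2$ we have $\Delta=m_2-m_1^\alpha$ and $b_1=\alpha m_1^{\alpha-1}$. The leading terms of (4) and (5) then give the theorem of [4].

**Example.** Take the first three moments $1,2,6$ of the unit exponential law. The principal nodes are $\{0,2,\infty\}$ and $\{2-\sqrt2,2+\sqrt2\}$, so $\eta_1=1/2$ and $\eta_2=(2+\sqrt2)/4$. The support of $F^*$ is

$$\{0\}\cup[1,2]\cup[1+\sqrt2,\infty).$$

Scarf's rule holds on the first band. On the second, (2) holds with $K(v)=v(v^2-4v+6)/2$.

It was observed numerically in [4, §5.1] that higher moments bring the robust order closer to the true one. Formula (3) lets us quantify this as $n$ grows.

**Theorem 3 (how many moments are needed).** *Let $a_i=i$ and $m_i=i!$. The optimal order for the unit exponential law is $\lambda=\log(1/\varepsilon)$. Suppose $\varepsilon\to0$ and $n/\lambda\to\tau\in(0,\infty]$. Then every robust optimal order satisfies $q/\lambda\to\psi(\tau)$. Here $\psi(\tau)=1$ for $\tau\ge1/2$, while for $\tau<1/2$,*

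$$\psi(\tau)=\tau(1+\cosh\theta)>1,\qquad\text{where }\theta>0\text{ solves }\tau(1+\theta+e^{-\theta})=1 .$$

So the threshold is $\frac12\log(1/\varepsilon)$ moments.

The leading tail behavior holds much more generally. Let $\mathbb S=\{u\in\mathbb R_+^d:|u|=1\}$. Let $\varphi$ be positive and continuous on $(0,\infty)$, and regularly varying with index $\alpha>1$. Let $h:\mathbb R_+^d\to\mathbb R^{N+1}$ be Borel and locally bounded, with $h_0\equiv1$. Assume that:

- $h(ru)/\varphi(r)\to h^\infty(u)$ uniformly on $\mathbb S$ as $r\to\infty$, with $h^\infty$ continuous;
- $c\cdot h^\infty>0$ on $\mathbb S$ for some vector $c$;
- $m$ is interior to the convex cone $M$ generated by the range of $h$, and $m_0=1$.

This allows, for example, mixed moments together with semivariances, absolute deviations and probabilities of bounded sets. For prices $p_i>0$, put

$$\ell_q(x)=\sum_ip_i(x_i-q_i)_+,\qquad \Pi(q)=\sup\{\mathbb E\,\ell_q(X):\mathbb Eh(X)=m\}.$$

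Let $\Sigma$ be the set of finite positive measures $\sigma$ on $\mathbb S$ with $m-\int h^\infty d\sigma\in\overline M$.

**Theorem 4 (generalized moments and several items).** *For every $q\in(0,\infty)^d$,*

$$\lim_{t\to\infty}\frac{\varphi(t)}t\,\Pi(tq)=\Psi(q):=\max_{\sigma\in\Sigma}\int_{\mathbb S}\max_{r>0}\frac{\ell_q(ru)}{r^\alpha}\,\sigma(du)\in(0,\infty).\tag{7}$$

*If $d=1$ and $p_1=1$, then*

$$1-F^*(q)\sim\frac{\Delta}{\varphi(\alpha q/(\alpha-1))},\qquad \Delta=\max\{s:m-sh^\infty\in\overline M\}.$$

*For any $d$, let $q_\varepsilon$ minimize $\varepsilon\,\kappa\cdot q+\Pi(q)$ over $\mathbb R_+^d$, where $\kappa\in(0,\infty)^d$. Choose $t_\varepsilon\to\infty$ with $\varphi(t_\varepsilon)=1/\varepsilon$. As $\varepsilon\to0$, the distance from $q_\varepsilon/t_\varepsilon$ to the set of minimizers of $\kappa\cdot q+\Psi(q)$ tends to zero.*

## 3. Preliminaries

### Counting zeros

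Let $A$ be a finite set of real exponents and let $P=\sum_{a\in A}c_ax^a\ne0$. Order the coefficients by exponent. Define the multiplicity of $0$ as a zero of $P$ to be the number of initial vanishing coefficients. Define that of $\infty$ to be the number of final vanishing coefficients. Let $Z(P;J)$ count the zeros in $J\subset[0,\infty]$ with multiplicity.

Descartes' rule of signs, which holds for real exponents, gives

$$Z(P;[0,\infty])\le|A|-1.\tag{8}$$

So Hermite interpolation in $U$ with $n+1$ conditions on $[0,\infty]$ is uniquely solvable. In particular:

$$\text{two representations with at most } n+1\text{ nodes between them coincide.}\tag{9}$$

**Lemma 5.** *Let $P,Q\in U$ and $t>0$. The sum $Z(P;[0,t))+Z(Q;(t,\infty])$ is at most*

*(i) $n+1$, if $P-Q$ is constant and $P$ is not constant;*

*(ii) $n+2$, if $P-Q$ is affine and $P$ is not affine.*

*Proof.* The operator $D_aP=x^{a+1}(x^{-a}P)'$ removes the exponent $a$ from $A$. We claim that if $D_aP\neq0$, it loses at most one zero in $[0,t)$.

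Suppose $P$ has multiplicity $r$ at $0$ and has $s$ zeros in $(0,t)$. If $a$ is not among the $r$ smallest exponents, then $D_aP$ has multiplicity at least $r$ at $0$, and Rolle's theorem gives at least $s-1$ zeros in $(0,t)$. Otherwise its multiplicity at $0$ is at least $r-1$. In that case $x^{-a}P\to0$ at $0$, so Rolle's theorem gives at least $s$ zeros in $(0,t)$. This proves the claim, and the same argument applies on $(t,\infty]$.

Now apply (8) to $D_0P=D_0Q$ for (i), and to $D_1D_0P=D_1D_0Q$ for (ii). ∎

### Representations

Define $\Lambda(\sum c_ix^{a_i})=\sum c_im_i$. For every representation $G$,

$$\Lambda(P)=\int P\,dG+\delta(G)P(\infty).\tag{10}$$

Note that $P\ge0$ on $[0,\infty)$ implies $P(\infty)\ge0$.

If $P\ge0$ and $P\ne0$, then $\Lambda(P)>0$. Otherwise all laws in $\mathcal F$ would be supported on the at most $n$ zeros of $P$, and would coincide by (9). By the supporting hyperplane theorem, $m$ is therefore interior to the cone of moment vectors of positive measures.

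Every representation has index at least $n+1$. Indeed, suppose one has index $I\le n$. Choose $P\ne0$ vanishing fully at its nodes, with $n-I$ further zeros at $\infty$. By (8), $P$ has no more zeros, so it does not change sign. But $\Lambda(P)=0$, a contradiction.

We use one classical existence theorem [9, Ch. II, §§2–3]:

> An interior point of the moment cone of a Chebyshev system of $n+1$ functions on a compact interval has exactly two representing measures of index $n+1$, where interior atoms count twice and endpoints once. Exactly one of them charges the right endpoint.

By (8), it applies to the functions $x^{a_i}/(1+x^\alpha)$ on $[0,\infty]$. This gives the two principal representations. By parity, exactly one has an atom at $0$. Call it $G^0$, and call the mass of that atom $\eta_1$. Adding the two indices shows that the two representations have $n+1$ finite atoms in total. Hence they have $n-1$ levels, counted with repetition.

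Let $S_0\in U$ satisfy $S_0(0)=1$ and vanish fully at the other nodes of $G^0$. It has no further zeros, so $S_0\ge0$. Every representation therefore satisfies

$$G(\{0\})\le\Lambda(S_0)=\eta_1.\tag{11}$$

**Lemma 6 (Chebyshev–Markov–Stieltjes inequality).** *Let $G$ be canonical, and let $x>0$ be an atom of $G$ other than its largest. Every representation $G'\ne G$ satisfies $G'([0,x])<G([0,x])$.*

*Proof.* Choose $P\in U$ such that $P(x)=1$, $P-1$ vanishes fully at the nodes below $x$, and $P$ vanishes fully at the nodes above $x$. If $G$ is principal, require one more zero of $P$ at $\infty$. These are $n+1$ conditions.

Let $x^+$ be the next atom. By Lemma 5(i), applied for all $t\in(x,x^+)$, the function $P-1$ has no further zeros in $[0,x^+)$, and $P$ has none in $(x,\infty]$. Thus $P\ge\mathbf 1_{[0,x]}$ on $[0,\infty)$, with equality only at atoms of $G$. By (10),

$$G'([0,x])\le\Lambda(P)=G([0,x]).$$

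Equality forces $G'$ to be supported on the atoms of $G$. There are at most $\lfloor(n+3)/2\rfloor\le n$ of these, so then $G'=G$ by (9). ∎

It follows that

$$\text{distinct canonical representations cannot share a level }\eta>\eta_1.\tag{12}$$

Indeed, their largest lower nodes are positive by (11), and Lemma 6 at the larger of these two nodes gives a contradiction.

Lemma 6 with $G'=G^0$ also shows that all levels of the other principal representation exceed $\eta_1$. Hence the $n-1$ principal levels are distinct, and $\eta_1$ is the smallest.

## 4. Proof of Theorem 1

### Step 1. The worst case for a fixed order

Fix $q>0$. Let $V(c)$ be the supremum of $\int(x-q)_+d\mu$ over positive measures with moment vector $c$. This function is concave and positively homogeneous, and $0\le V(c)\le c_1$. It has a supergradient at the interior point $m$. By homogeneity, this gives a linear majorant of $V$ that is exact at $m$. Evaluating it on point masses gives $P\in U$ with

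$$P(x)\ge(x-q)_+\quad(x\ge0),\qquad\Lambda(P)=\Pi(q).$$

Call $P$ a *certificate*, and put $Q=P-x+q$.

The set of representations is weakly compact, because the $\alpha$th moment bound gives tightness and uniform integrability of all lower powers. For the same reason, $(G,q)\mapsto\int(x-q)_+dG$ is continuous. Its maximum over representations is therefore attained. By (10), this maximum equals $\Pi(q)$. In particular, $0<\Pi(q)<m_1$.

An affine majorant of $(x-q)_+$ has $\Lambda$-value at least $m_1$, so $P$ is not affine. Also $P(q)>0$, because $P$ is differentiable at the kink.

By (10), the nodes of any maximizer lie among the zeros of $P$ in $[0,q)$ and of $Q$ in $(q,\infty]$. Those in $(0,\infty)$ have even multiplicity. By Lemma 5(ii), the total multiplicity is at most $n+2$, so there are at most $2+n/2\le n+1$ such points. Hence the maximizer is canonical and, by (9), unique. Denote it by $G^{(q)}$.

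Compactness and uniqueness make $q\mapsto G^{(q)}$ weakly continuous. Since $G^{(q)}$ has no atom at $q$, the number $-G^{(q)}((q,\infty))$ is continuous in $q$. It is also a subgradient of $\Pi$ at $q$. Thus $\Pi$ is $C^1$ on $(0,\infty)$, and

$$F^*(q)=G^{(q)}([0,q]).\tag{13}$$

Since $\Pi(q)>0$, we have $F^*(q)<1$ for every $q$.

### Step 2. Small orders

Since $a_1=1$ and $S_0\ge0$, the ratio $(1-S_0(x))/x$ is bounded above. So for small $q$, the function $x-q+qS_0(x)$ majorizes $(x-q)_+$. This gives $\Pi(q)\le m_1-(1-\eta_1)q$, and $G^0$ attains the bound. Hence $F^*=\eta_1$ on a nondegenerate interval starting at $0$.

### Step 3. Part (a)

Let $\eta\in(\eta_1,1)$. The optimal orders are the solutions of $F^*(q)=\eta$, and they exist by continuity. For each of them, $G^{(q)}$ has level $\eta$ by (13). By (12) it is the only such canonical representation, $G_\eta$. Moreover,

$$C_\eta=\varepsilon q+\int(x-q)_+dG_\eta=\int_{(q,\infty)}x\,dG_\eta .$$

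If $\eta\notin\{\eta_i\}$, the index is $n+2$, so (1) is square. Any optimal order, together with its certificate, solves (1).

In the homogeneous system, $P$ vanishes fully at the lower nodes and $P+q$ at the upper nodes. Lemma 5(i) forces $P$ to be constant, and then $P=0$ and $q=0$. So (1) is nonsingular.

### Step 4. The bands

Fix $\eta\in(\eta_i,\eta_{i+1})$. The weights $w_j$ of $G_\eta$ and its nodes in $(0,\infty)$ form $n+2$ parameters. They satisfy the $n+2$ equations

$$\sum_jw_jT(x_j)=\Lambda(T)\quad(T\in U),\qquad\sum_{\text{finite upper}}w_j=1-\eta.\tag{14}$$

A left null vector of their Jacobian is exactly a solution of the homogeneous system in Step 3. So the Jacobian is invertible.

By the implicit function theorem and (12), the parameters are analytic in $\eta$. The presence of a defect and the number of upper nodes are locally constant, hence constant on $(\eta_i,\eta_{i+1})$. By (1), $P$ and $q$ are analytic in $\eta$ too.

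Let a dot denote $d/d\eta$. Differentiating (1) gives:

- $\dot P(x_j)=0$ at lower nodes, and at $\infty$ if it is a node;
- $\dot P(x_j)=-\dot q$ at finite upper nodes;
- $\dot P'(x_j)=-P''(x_j)\dot x_j$ at nodes in $(0,\infty)$.

Differentiate (14) with $T$ fixed, and then set $T=\dot P$. The result is

$$\dot q=\sum_{0<x_j<\infty}w_jP''(x_j)\,\dot x_j^{\,2}.$$

The bound in Lemma 5(ii) is attained, so these contacts are exactly double, and $P''(x_j)>0$. If all $\dot x_j$ vanished, independence of the at most $n+1$ evaluation functionals would force all $\dot w_j=0$. This contradicts the last equation in (14). Hence $\dot q>0$.

So $\eta\mapsto q_\eta$ is an analytic diffeomorphism from $(\eta_i,\eta_{i+1})$ onto an interval $(l_i,r_i)$, with inverse $F^*$. Steps 1 and 2 give $r_{n-1}=\infty$ and $l_1>0$.

### Step 5. Consecutive bands are separated

Let $2\le i\le n-1$. Choose $q$ with $F^*(q)=\eta_i$, and a certificate $P$. The representation $G_{\eta_i}$ is principal. So there is $S\in U$ such that $S$ vanishes fully at its lower nodes and $S-1$ at its upper nodes. By (10), $\Lambda(S)=1-\eta_i$.

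By Lemma 5(ii), $P$ on $[0,q)$ and $Q$ on $(q,\infty]$ have at most one zero beyond the $n+1$ prescribed by the nodes. Interior multiplicities are even, so this extra zero can only be at $0$ or $\infty$.

Choose $\rho\in(0,q)$ with $P,Q>0$ on $[q-\rho,q+\rho]$. The two ratios

$$S/P\ \text{ on }(0,q+\rho],\qquad (S-1)/Q\ \text{ on }[q-\rho,\infty)$$

extend continuously across the nodes. They have limits in $[-\infty,\infty]$ at $0$ and at $\infty$ respectively. Such a limit can be infinite only at an endpoint carrying the extra zero. So either both ratios are bounded above or both are bounded below.

Consequently, for all small $t$ of one sign,

$$P-tS\ge0\ \text{ on }[0,q+\rho],\qquad Q-t(S-1)\ge0\ \text{ on }[q-\rho,\infty).$$

Thus $P-tS\ge(x-q-t)_+$, and $\Pi(q+t)\le\Pi(q)-t(1-\eta_i)$. Convexity gives the reverse inequality. Hence $F^*=\eta_i$ on a nondegenerate interval, so $r_{i-1}<l_i$. This proves (b).

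### Step 6. Part (c)

A principal representation has $n+1$ parameters. The Jacobian of its moment equations is invertible, by Hermite interpolation. For small $t>0$, the implicit function theorem therefore lets us restore the moments after either of the following changes.

- **At $0$.** If $0$ is not a node, add mass $t$ there. Otherwise move its atom to $t$.
- **At $\infty$.** If there is no defect, add defect $t$. Otherwise replace the defect $w$ by mass $wt^\alpha$ at $1/t$.

In each case the equations and their derivatives in the parameters are continuous at $t=0$, which is all the theorem needs. Both changes produce representations of index $n+2$, and exactly one of the two has positive defect.

Apply them to $G_{\eta_i}$, where $2\le i\le n-1$. Both resulting representations have a level tending to $\eta_i$. By (12), neither level equals $\eta_i$. By Step 4, the two levels lie on opposite sides of $\eta_i$. So the presence of a defect alternates from band to band.

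Finally, apply the change at $\infty$ to $G^\infty$. The result has no defect, and it has a level tending to $1$ with a single upper node. This identifies the pattern on the last band, and hence which bands have a defect.

When the defect is positive, the certificate has $P(\infty)=0$. It then does not involve $x^\alpha$, so it gives the same upper bound after the highest moment constraint is deleted. ∎

## 5. Proof of Theorem 2

The function $R$ has $n$ prescribed zeros and no others, so $R\ge0$. By (10), $\Lambda(R)=\Delta$. Every law with the prescribed lower moments therefore has $\alpha$th moment at least $\sum b_im_i=m_n-\Delta$, and $G^\infty$ attains this value.

By Descartes' rule, the coefficients of $R$ alternate strictly in sign, apart from a vanishing constant term when $0$ is a node. Hence $b_{n-1}>0$.

**(a)** On the last band, $\varepsilon v=C_\eta=\varepsilon q+\Pi(q)$. Differentiate in $\varepsilon$ and use $\Pi'(q)=-\varepsilon$ to get

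$$\varepsilon\,\frac{dv}{d\varepsilon}=q-v<0.$$

Thus $K'(v)=1/(\varepsilon(v-q))$, which gives (2). Also $v>q\to\infty$ as $\varepsilon\to0$.

For integer exponents, $G_\eta$ has index $2k+2+\nu$ and no defect. So it has $k+1$ positive atoms $x_j$, and it has an atom at $0$ exactly when $\nu=1$. Therefore

$$H=W\operatorname{diag}(w_jx_j^\nu)\,W^{\mathsf T},$$

where $W$ is the invertible Vandermonde matrix with columns $(1,x_j,\dots,x_j^k)^{\mathsf T}$. Inverting this identity and using the column for $v$ gives (3). Since $K$ increases on $(v_0,\infty)$, $v$ is the largest real root.

**(b)** Let $\xi\in\mathbb R^n$ parametrize the finite atoms of $G^\infty$: their weights and their positive locations. Let $\mu_\xi$ be the corresponding measure. For independent variables $z=(z_0,\dots,z_{n-1})$, consider

$$\int x^{a_i}d\mu_\xi+wz_i=m_i\quad(i<n),\qquad\int x^\alpha d\mu_\xi+w=m_n.$$

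At $z=0$ these equations are solved by $G^\infty$, with $w=\Delta$. The Jacobian in $(\xi,w)$ is invertible, as in Step 6. So there is an analytic solution $\xi(z),w(z)$ near $0$.

Combining the equations with the coefficients of $R$ gives

$$\int R\,d\mu_{\xi(z)}+w(z)(1-b\cdot z)=\Delta.$$

The integral is $O(|z|^2)$, because $R$ vanishes fully at the unperturbed nodes. Hence

$$w(z)=\Delta\big(1+b\cdot z+O(|z|^2)\big).\tag{15}$$

Now put $z_i=v^{a_i-\alpha}$ with $v$ large. Adding mass $w(z)v^{-\alpha}$ at $v$ to $\mu_{\xi(z)}$ gives a canonical representation. By uniqueness it is $G_\eta$ with $\varepsilon=w(z)v^{-\alpha}$. Thus $K(v)=v^\alpha/w(z)$, and

$$\frac{vK'(v)}{K(v)}=\alpha+E(z),\qquad E(z)=\sum_{i<n}(\alpha-a_i)z_i\,\partial_i\log w(z).$$

By (2), $y=vg(z)$, where

$$g=\frac\alpha{\alpha-1}\Big(1-\frac1{\alpha+E}\Big)$$

is analytic and $g(0)=1$. It follows that

$$\Pi(q)=\varepsilon(v-q)=\frac{w(z)}\alpha\,y^{1-\alpha}\,\big[g^{\alpha-1}(\alpha-(\alpha-1)g)\big].\tag{16}$$

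As a function of $g$, the bracket has value $1$ and derivative $0$ at $g=1$. So it equals $1+O(|z|^2)$.

Finally, $\zeta_i:=y^{a_i-\alpha}=z_i\,g(z)^{a_i-\alpha}$. The analytic map $z\mapsto\zeta$ has identity derivative at $0$. It therefore has an analytic inverse $z=\zeta+O(|\zeta|^2)$. Substituting this in (15) and (16) proves (4).

Differentiating (4) gives

$$1-F^*(q)=\Delta y^{-\alpha}\Big[\Phi(\zeta)+\sum_{i<n}\frac{\alpha-a_i}{\alpha-1}\,\zeta_i\,\partial_i\Phi(\zeta)\Big].$$

The dominant coordinate is $\zeta_{n-1}=y^{-\gamma}$, which yields (5). Solving $1-F^*(q)=\varepsilon$ yields (6). ∎

## 6. Proof of Theorem 3

Write $C(n,\varepsilon)$ for the optimal cost. We first prove

$$\frac{C(n,\varepsilon)}{\varepsilon\lambda}\to\psi(\tau).\tag{17}$$

Suppose first that $\tau<1/2$ and $n=2k$. The Laguerre polynomials $L_j$ are orthonormal for $e^{-x}dx$, so (3) gives $K=\sum_{j\le k}L_j^2$.

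The principal representations are the Gauss and Gauss–Radau quadratures. Their positive atoms are the zeros of $L_k$ and $L_k^{(1)}$, all of which are less than $4k+4$ [15, §6.31]. By the weak continuity in Step 1, $G_\eta$ tends to a principal representation as $\eta\downarrow\eta_{n-1}$, and $v_0$ is one of its atoms. Hence $v_0<4k+4$.

The numbers $f_j=(-1)^jL_j(v)$ satisfy

$$(j+1)f_{j+1}=(v-2j-1)f_j-jf_{j-1}.$$

For $v\ge4k$, induction gives $1=f_0\le\dots\le f_k$. So $L_k(v)^2\le K(v)\le(k+1)L_k(v)^2$.

The Plancherel–Rotach formula [15, Theorem 8.22.8(b)] gives, for fixed $\theta>0$ and $v=(2k+1)(1+\cosh\theta)$,

$$\log L_k(v)^2=v+(2k+1)(\theta-\sinh\theta)+O(\log k).$$

Such a $v$ exceeds $v_0$ for large $k$, and

$$n^{-1}\log K(v)\to1+\theta+e^{-\theta}.$$

This limit increases strictly from $2$ to $\infty$ with $\theta$. Hence the equation $K(v)=e^\lambda$ eventually has a solution in $(v_0,\infty)$. That solution satisfies $v/n\to1+\cosh\theta$, with $\theta$ as in the theorem. Since $C=\varepsilon v$, (17) follows in this case. Also $\psi(\tau)>1$, because $\sinh\theta>\theta$.

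The cost is nonincreasing in $n$, so odd $n$ follow by comparison with $n\pm1$.

For $\tau\ge1/2$, monotonicity in $n$ and the limit $\psi(\tau')\to1$ as $\tau'\uparrow1/2$ give the upper bound in (17). The lower bound holds because $C(n,\varepsilon)$ is at least the optimal cost $\varepsilon(\lambda+1)$ under the exponential law.

Now let $q$ be optimal. Then $q\le C(n,\varepsilon)/\varepsilon$. Using the same order with $\lambda\varepsilon$ in place of $\varepsilon$ gives $C(n,\lambda\varepsilon)\le\lambda\varepsilon q+C(n,\varepsilon)$. Thus

$$\frac{C(n,\lambda\varepsilon)}{\lambda\varepsilon}-\frac{C(n,\varepsilon)}{\lambda\varepsilon}\le q\le\frac{C(n,\varepsilon)}\varepsilon .$$

Since $\log(1/(\lambda\varepsilon))\sim\lambda$, both sides are asymptotic to $\psi(\tau)\lambda$ by (17). ∎

## 7. Proof of Theorem 4

The hypotheses give constants $A,\beta,r_0>0$ such that

$$c\cdot h(x)+A\ge\beta\,\varphi(|x|)\mathbf 1_{\{|x|>r_0\}}.\tag{18}$$

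Since $h_0^\infty=0$, every $\sigma\in\Sigma$ satisfies $\int c\cdot h^\infty d\sigma\le c\cdot m+A$. So $\Sigma$ is bounded and weakly closed, hence compact. It contains all measures of sufficiently small mass, because $m$ is interior to $M$.

Fix $q$, and put $\ell=\ell_q$ and $\rho=\min_iq_i$. The function $\ell$ vanishes for $|x|\le\rho$ and is $O(|x|)$. Hence

$$g(u)=\max_{r\ge\rho}r^{-\alpha}\ell(ru)$$

is continuous and positive, and $0<\Psi(q)<\infty$.

For a regularly varying function $\chi$ of negative index, $\chi(tr)/\chi(t)$ converges uniformly on $r\ge\rho$ [2, Theorem 1.5.2]. Applying this to $\chi(x)=x/\varphi(x)$ gives

$$\frac{\varphi(t)\,\ell(ru)}{\varphi(tr)}\to r^{-\alpha}\ell(ru)\quad\text{uniformly for }r\ge\rho,\ u\in\mathbb S.\tag{19}$$

Note also that $\Pi(tq)/t=\sup\mathbb E\,\ell(X/t)$.

**Upper bound.** Take any feasible $X_t$ along a sequence $t\to\infty$. Define measures on $\mathbb S$ by

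$$\sigma_t(D)=\mathbb E\big[\varphi(|X_t|);\ |X_t|>\rho t,\ X_t/|X_t|\in D\big].$$

By (18) their masses are bounded. Pass to a subsequence with $\sigma_t\to\sigma$ weakly. Then

$$\mathbb E[h(X_t);\,|X_t|\le\rho t]\to m-\int h^\infty d\sigma.$$

The left side lies in $\overline M$, so $\sigma\in\Sigma$. By (19),

$$\varphi(t)\,\mathbb E\,\ell(X_t/t)\le\int g\,d\sigma_t+o(1)\le\Psi(q)+o(1).$$

**Lower bound.** Fix $\sigma\in\Sigma$ and $s\in(0,1)$. By compactness, choose a Borel function $r(u)\ge\rho$ taking finitely many values, with $r(u)^{-\alpha}\ell(r(u)u)\ge sg(u)$. Let $\mu_t$ be the image of the measure $s\,\sigma(du)/\varphi(tr(u))$ under $u\mapsto tr(u)u$. Then

$$m-\int h\,d\mu_t\to(1-s)m+s\Big(m-\int h^\infty d\sigma\Big)\in\operatorname{int}M .$$

So for large $t$, the left side is the moment vector of a positive measure $\mu_t'$. The sum $\mu_t+\mu_t'$ is a feasible probability law. By (19),

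$$\liminf_{t\to\infty}\frac{\varphi(t)}t\Pi(tq)\ge s^2\int g\,d\sigma .$$

Letting $s\uparrow1$ and maximizing over $\sigma$ proves (7).

**One item.** For $d=1$ and $p_1=1$, (7) reads

$$\Pi(q)\sim\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}\,\frac{\Delta q}{\varphi(q)}.$$

The monotone density theorem [2, §1.7] gives $1-F^*(q)\sim(\alpha-1)\Pi(q)/q$. This is the stated formula.

**Several items.** After substituting $t_\varepsilon q$ for the order and dividing by $\varepsilon t_\varepsilon$, the objective becomes

$$\kappa\cdot q+\frac{\varphi(t_\varepsilon)}{t_\varepsilon}\Pi(t_\varepsilon q).$$

These convex functions converge pointwise on $(0,\infty)^d$, hence locally uniformly, to $\kappa\cdot q+\Psi(q)$.

Taking $\sigma$ to be a small atom at a coordinate vector shows that $\Psi(q)\ge c'\max_iq_i^{1-\alpha}$ for some $c'>0$. So the limit function has a nonempty compact set of minimizers inside the open orthant. On the boundary of any small neighborhood of that set, the rescaled objectives eventually exceed their value at a fixed limiting minimizer. By convexity, all their minimizers then lie in that neighborhood. ∎
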